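# The Optimal Redundancy of Fully Indexable Dictionaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the cell-probe query time of rank and select on an $n$-element subset of a universe of size $m$, for all $n$, all $m$, and every redundancy above a constant number of words. We match this bound on the word RAM for universes up to quasi-polynomial size and every redundancy of at least $n^\varepsilon$ bits. In particular, query time $O(\log n/\log\log n)$ is possible with redundancy $n^\varepsilon$, where the best previous bound was $n^{1-o(1)}$.

## 1. Introduction

A *fully indexable dictionary* (FID) stores a bit string of length $m$ with $n$ ones. For $b\in\{0,1\}$, the query $\mathrm{rank}_b(i)$ returns the number of $b$'s among the first $i$ bits, and $\mathrm{select}_b(i)$ returns the position of the $i$th $b$. We call the positions of the ones *keys*. By symmetry we assume $1\le n\le m/2$. An FID has *redundancy* $R$ if it uses at most $\log\binom mn+R$ bits.

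Logarithms are binary, $[k]=\{0,\dots,k-1\}$, and positions start at 0. Words have $w=\Theta(\log m)$ bits, with $w\ge\log m$. Queries are deterministic and all bounds are worst case. The word RAM has multiplication and division, and its lookup tables count as space. In the cell-probe model only memory accesses cost time, so input-independent tables are free.

### Previous results

Grossi, Orlandi, Raman and Rao [GORR] obtained redundancy $O(n^{1+\delta}+n(m/n^s)^\varepsilon)$ with query time $O(s/\delta+1/\varepsilon)$. The best upper bounds with small redundancy are the following.

| Source | Scope | Time | Redundancy |
|---|---|---|---|
| Pătraşcu [P] | all $n,m$ | $O(t)$ | $m/(\frac{\log m}{t})^t+\tilde O(m^{3/4})$ |
| Yu [Y1], RAM | rank only, space measured against $m$ bits | $O(t)$ | $m/(\log m)^{\Omega(t)}+m^{1-c}$ for some $c>0$ |
| Yu [Y1], cell probe | same | $O(t)$ | $\lceil m/w^{\Omega(t)}\rceil$ |
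| Liang and Zhou [LZ] | rank and $\mathrm{select}_1$, $m=n^{1+\Theta(1)}$, $t\le\frac{\log n}{\log\log n}$ | $O(t+\log\log n)$ | $n/(\frac{\log n}{t})^{\Omega(t)}$ |

Two lower bounds are known. Pătraşcu and Viola [PV] showed that time $t$ requires redundancy $n/w^{O(t)}$. The other comes from predecessor search. Put $\lg x=\lceil\log(x+2)\rceil$, $a=\lg(w+R/n)$, and

$$
P=1+\min\left\{\log_w n,\ \ \lg\frac{\log(m/n)}{a},\ \ \frac{\lg(w/a)}{\lg\left(\frac{a}{\lg n}\lg\frac wa\right)},\ \ \frac{\lg(w/a)}{\lg\left(\lg\frac wa\big/\lg\frac{\lg n}{a}\right)}\right\}.
$$

Pătraşcu and Thorup [PT] proved that the optimal time for predecessor search in $\Theta(n+R/w)$ words is $\Theta(P)$. Their upper bound holds on the word RAM. Their lower bound holds in the cell-probe model, even if the query asks only for a one-bit colour of the predecessor.

The result of [LZ] matches these lower bounds for $m=n^{1+\Theta(1)}$ and $t\le\log^{0.99}n$. It leaves a gap when $t=(\log n)^{1-o(1)}$, which includes every redundancy polynomially smaller than $n$.

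### New results

**Theorem 1.** There is a constant $C$ such that, for all $1\le n\le m/2$ and all $R\ge Cw$, the optimal cell-probe query time of an FID with redundancy $R$ is

$$\Theta\big(P+\log_w(1+n/R)\big).$$

In our structure $\mathrm{select}_1$ takes only $O(1+\log_w(1+n/R))$ time. The same upper bounds hold on the word RAM in each of these cases:

* **(a)** $R\ge Cnw$ and $m$ is arbitrary;
* **(b)** $R\ge n^\varepsilon$ and $\log m\le(\log n)^K$, for any fixed $\varepsilon>0$ and $K$, on which the constants may depend.

The new part is the upper bound for $R<nw$. It has the following consequences.

* For $m=n^{O(1)}$, the word RAM supports all four queries in time $O(t+\log\log n)$ with redundancy $n/(\log n)^t+n^\varepsilon$. The time is $O(t)$ if $m\le n\,\mathrm{polylog}\,n$.
* At time $O(\log n/\log\log n)$ the redundancy therefore drops from $n^{1-o(1)}$ [P, LZ] to $n^\varepsilon$. Even for rank alone on dense strings, this improves the RAM bound $n^{1-c}$ of [Y1].
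* For every $n$ and $m$, a constant number of redundant words suffices for $O(1+\log_w n)$ probes.

Theorem 1 also contains the main theorem of [GORR]. Their redundancy is at least $nm^{\min(\delta/2s,\,\varepsilon/2)}$, as one sees by comparing $m$ with $n^{2s}$. Case (a) then gives time $O(\log(s/\delta+1/\varepsilon))$. This particular consequence needs only [PT].

We do not claim the word-RAM bound outside cases (a) and (b), and we do not study construction time.

The main work is the following theorem, which holds at every density.

**Theorem 2.** Fix $\varepsilon>0$. Let $L,t\ge1$ be integers, let $N<2^L$, and let the word size be $\Omega(L)$. A string of length $N$ with $n$ ones has a word-RAM FID with query time $O(t)$ that uses

$$\log\binom Nn+O(N/L^t+L)$$

bits, plus tables of $O(2^{\varepsilon L})$ bits that depend only on $N,n,t,L$.

### Approach and credit

We use Pătraşcu's spill-over trees [P], in which each node stores most of its code and passes a short *spill* to its parent. Like Yu [Y1], we obtain fan-out $L^{\Omega(1)}$ by making prefix sums conditionally independent, and we use nonnegative polynomial approximations.

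Our decomposition comes from a test that usually reads only a few leading bits of each number. It is related to the dyadic schemes of Knuth and Yao [KY] and of Li and El Gamal [LE]. The test needs little memory, which is why the tables are small.

A node with an unlikely count reports a fictitious typical count to its parent. This reduces select at each node to a division, and it frees enough space to record the correction. The principle that rare inputs can pay for their own indexes is also central to [LZ].

## 2. Three tools

Sections 2–4 prove Theorem 2. We may assume that $L$ exceeds any fixed constant. Put

$$B=\lfloor\sqrt L\rfloor,\qquad h=\lfloor\eta L\rfloor,$$

where $\eta>0$ is a small constant. Our tables will total $2^{O(h)}$ bits, with an absolute constant in the exponent, so a suitable $\eta$ gives $O(2^{\varepsilon L})$. Note that $L^{O(B)}=2^{o(L)}$.

Arithmetic on $O(L)$-bit integers takes constant time. *Access* to a long integer means that any $O(L)$ consecutive binary digits can be read in constant time. To *split evenly* is to split into parts whose lengths differ by at most one, longer parts first. Repeated even splitting produces at most two distinct lengths per level.

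To *search* a sequence $a_1\le\dots\le a_k$ for $y$ is to compute $|\{i:a_i<y\}|$. If the keys are $x_0<\dots<x_{n-1}$, rank is a search in $(x_i)$. As observed in [GORR], $\mathrm{select}_0$ is a search in the *dual sequence* $(x_i-i)$:

$$\mathrm{select}_0(y)=y-1+|\{i:x_i-i<y\}|.\tag{1}$$

We also use the static hash tables of [FKS], which have linear space and constant worst-case lookup time.

**Lemma 3 (standard search structures).** Let $a_1\le\dots\le a_k$ be nonnegative integers, with $k\le 2^{O(L)}$.

1. Suppose each $a_i$ has $L^{O(1)}$ bits, fits in $O(1)$ words, and is available in constant time. Then an index of $O(k\log L)$ bits supports search in time $O(1+\log_Lk)$, using a shared table of $2^{o(L)}$ bits.
2. If all $a_i\le N<2^L$, then for any integer $G\ge1$ the sequence can be stored in $O((k+N/G+1)L)$ bits and searched in time $O(1+\log_LG)$.
3. If each $a_i$ has $O(L)$ bits, then $k2^hL^{O(1)}$ bits suffice for constant search time.

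*Proof.* Part 1 is the succinct string B-tree of [FG, GORR], with the sketches of [FW]. Use an implicitly laid out search tree of degree $q=\lfloor L^{1/5}\rfloor$. Each node stores the Patricia trie of its distinct separators and their multiplicities, in $O(\log L)$ bits per separator.

By [FW], masking and one multiplication gather the bits of $y$ at the branching positions into $O(q^4)$ bits. The masks and multiplier are looked up from the trie's description. A second lookup gives the leaf reached by blind search. Fetch that separator and find the most significant bit where it differs from $y$, in constant time [FW]. The trie, the leaf, this position and the comparison result determine the answer at the node, by a third lookup. The tables have $2^{O(q^4+q\log L)}=2^{o(L)}$ bits.

For part 2, store the distinct values with cumulative multiplicities. Cut the universe into ranges of $G$ values, and keep a pointer and an index from part 1 for each range. For part 3, use a trie of fan-out $2^h$ and store the answer at every exit. ∎

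**Lemma 4 (linear systems).** Consider a fixed Boolean combination of homogeneous linear inequalities with coefficients in $\{0,\pm1\}$, in $O(1)$ unknowns and $O(1)$ parameters. All of these are nonnegative integers with prescribed bit lengths $O(L)$. Given the parameters, we can in constant time count the solutions, and convert in both directions between a solution and its index in a fixed enumeration. The tables have $2^hL^{O(1)}$ bits.

*Proof.* Cut all numbers into digits of $\Theta(L)$ bits, short enough that one digit from each number fits into $h$ bits in total. There are $O(1)$ digit positions. Evaluate each linear form from the least significant digit, propagating a signed carry. The carries are bounded, and a form is negative exactly when its last carry is negative.

The solutions thus fall into $O(1)$ classes according to their carries. For fixed parameters, each class is a Cartesian product over the digit positions. Each factor is the list of digit vectors that turn the prescribed incoming carries into the prescribed outgoing ones. Tabulate these lists and their inverses for all parameter digits. Counting and indexing are then mixed-radix arithmetic. ∎

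The next lemma is a high-precision version of the augmented B-trees of [P].

**Lemma 5 (few ones).** Let $u<2^L$ and $s\le L^{O(1)}$. A string of length $u$ with $s$ ones can be encoded as an integer $0\le Z<(1+2^{-3L})\binom us$. Given $u$, $s$ and access to $Z$, all four queries take time $O(1+\log_Lu)$. For each $u$, the tables have $2^{h+o(L)}$ bits.

*Proof.* Split the string evenly into $B$ parts, recursively, down to length at most 1. Only $O(L)$ lengths occur. We construct codes in a range $[Q(u,s)]$, where

$$Q(u,s)\le(1+2^{-5L})^{\max(u-1,0)}\binom us.$$

This implies the claimed bound. For $u\le1$ take $Q=1$.

Partition $[Q(u,s)]$ into blocks whose sizes are the powers of two in the binary expansion of $Q(u,s)$, largest first. A code in the block of size $2^e$ is determined by its *label* $(s,e)$ and its *body*, which consists of its $e$ low bits. There are $L^{O(1)}$ labels.

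For $u\ge2$, list the $2^{o(L)}$ vectors of child labels $(s_i,e_i)$ with $\sum s_i=s$. Let $E=\max(0,\lfloor\log\binom us\rfloor-6L)$. Give each vector an interval of length $2^{\max(E,\sum e_i)}$, and lay the intervals out from 0 in order of nonincreasing length. The code of a string is the left end of its interval plus the concatenation of its children's bodies. The total length satisfies

$$Q(u,s)\le\sum_{s_1+\dots+s_B=s}\ \prod_iQ(u_i,s_i)+2^{-5L}\binom us.$$

At least two children are nonempty, so Vandermonde's identity completes the induction.

Each interval starts at a multiple of its length, so it lies inside one block. Hence the children's bodies are substrings of the parent's body. The parent's label and body give the $O(L)$-bit number $\lfloor Z/2^E\rfloor$. A search by Lemma 3(3) then identifies the vector of child labels. For each vector we tabulate the body offsets and the prefix counts of zeros and ones, again searchable by Lemma 3(3). A query therefore descends one level in constant time. ∎

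## 3. Encoding one node

Fix $0<p\le1/2$ and write $f_u(s)=\binom usp^s(1-p)^{u-s}$, which is 0 outside $0\le s\le u$. Let $c\ge10$ be an even absolute constant, chosen in Section 4.3. A count $s$ is *typical* for length $u$ if $f_u(s)\ge2^{-cL}$.

Split a length $u<2^L$ evenly into $u_1,\dots,u_B$, and assume $\sigma^2:=pu/B\ge L^8$. Each $f=f_{u_i}$ has mean $\sigma^2\pm1$ and variance $\Theta(\sigma^2)$. Stirling's formula and Chernoff's bound give

$$\max f=O(1/\sigma),\qquad f(s)\le2^{-\Omega(L^2)}\ \text{ if }|s-\sigma^2|>L\sigma.\tag{2}$$

In particular, typical counts are within $L\sigma$ of $\sigma^2$.

Let $\Delta$ denote the forward difference. For every fixed $j$,

$$|\Delta^jf(s)|=O\big((L/\sigma)^j\big)f(s)\quad\text{if }|s-\sigma^2|\le2L\sigma.\tag{3}$$

To see this, write $\Delta f=gf$, where

$$g(s)=\frac{(u_i+1)p-(s+1)}{(1-p)(s+1)}.$$

For $|s-\sigma^2|\le3L\sigma$ we have $|g|=O(L/\sigma)$, and $|\Delta^rg|=O(\sigma^{-2r})$ for fixed $r\ge1$. Thus $|\Delta^rg|=O((L/\sigma)^{r+1})$ and $f(s+r)=O(f(s))$ for all fixed $r\ge0$. Now (3) follows by induction from the product rule

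$$\Delta^{j+1}f(s)=\sum_{r=0}^j\binom jr\Delta^rg(s)\,\Delta^{j-r}f(s+r).$$

**Lemma 6 (node encoding).** There is an integer $W=\Theta(L)$, with $W\ge(c+4)L$ and independent of $u$ and $p$, such that the following holds for each $\gamma\in[1,2]$. Let $(s_i,k_i)_{i=1}^B$ be pairs of integers such that $s_i$ is typical for $u_i$ and $0\le k_i<2^W\gamma f_{u_i}(s_i)$. Put $T_i=s_1+\dots+s_i$ and $s=T_B$. Then the pairs can be encoded as an integer

$$0\le Z<2^{BW}\big(\gamma^Bf_u(s)+2^{-(c+2)L}\big).$$

Given $s$, $i$ and access to $Z$, we can compute $T_i$ and $k_i$ in constant time. The tables have $2^{O(h)}$ bits and depend on $u,p,\gamma$, but not on $s$.

*Proof.* We replace each constraint on $k_i$ by a test, and then enumerate a slight superset of the tuples that pass all tests.

**Step 1: coordinates.** Define

$$\ell=\lceil\log(4BL\sigma)\rceil,\quad \kappa=W-\lfloor\log(\sigma/L)\rfloor,\quad \varphi_i=2^{W-\kappa}\gamma f_{u_i},\quad \zeta=2^{-(c+4)L}.$$

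Then $\ell+\kappa=W+O(\log L)$, and the constraint on $k_i$ reads $k_i<2^\kappa\varphi_i(s_i)$. By (2) and (3), at every integer,

$$\varphi_i=O(1/L),\qquad|\Delta\varphi_i|=O(1/\sigma)\le L^{O(1)}2^{-\ell}.\tag{4}$$

Put $x_i=T_i-i\lfloor\sigma^2\rfloor+2^{\ell-1}$, which lies in $[2^\ell]$ by typicality. The decoder knows $x_0$ and $x_B$. For arbitrary $x_{i-1},x_i\in[2^\ell]$ we continue to write $s_i=\lfloor\sigma^2\rfloor+x_i-x_{i-1}$.

Let $H=2^{\max(0,\ell-h)}$ and write $x_i=HX_i+\xi_i$ with $\xi_i\in[H]$. Thus $X_i$ has at most $h$ bits.

**Step 2: the tests.** Let $d=\lceil(c+5)L/h\rceil=O(1)$. A *witness* is a $\kappa$-bit string, divided into fields $(Y,U_1,\dots,U_d)$ with $U_j\in[2H]$ and $Y\in[2^{\kappa'}]$. Choose $W=\Theta(L)$ large enough that $\kappa'\ge(c+4)L$. Since $\ell\le L$, one choice works for all $u$ and $p$.

For each $i$ and each pair $(X_{i-1},X_i)$, we place $d+1$ cuts in $[2^{\kappa'}]$, making $d+2$ possibly empty intervals. The interval containing $Y$ determines a *verdict*. The first interval accepts and the last rejects. The $j$th middle interval *defers* to a condition $E_j$, and the witness is then accepted if $E_j$ holds. Here $E_j$ is either

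$$U_1<\dots<U_j<\xi_i-\xi_{i-1}+H\tag{5}$$

or its negation. We arrange two properties for all $x_{i-1},x_i$.

* **(A)** The fraction of accepted witnesses is at most $\varphi_i(s_i)+O(\zeta)$. If $s_i$ is typical, it is at least $\varphi_i(s_i)$.
* **(B)** Every cut, divided by $2^{\kappa'}$, is within $L^{O(1)}2^{-h}$ of $\varphi_i(s_i)$.

If $H=1$, put all cuts at $\lceil2^{\kappa'}\varphi_i(s_i)\rceil$. If $H>1$ and no typical $s_i$ is consistent with $(X_{i-1},X_i)$, put all cuts at 0. Property (B) then holds because $\varphi_i(s_i)\le2\sigma2^{-cL}\le 2^{-h}$.

In the remaining case write $s_i=s'+z$, where

$$s'=\lfloor\sigma^2\rfloor+H(X_i-X_{i-1}-1),\qquad z=\xi_i-\xi_{i-1}+H\in[2H].$$

Let $\theta=2HL/\sigma\le L^{O(1)}2^{-h}$ and $\beta_j=(2H)^j\Delta^j\varphi_i(s')$. Since $2H=o(\sigma)$, estimate (3) applies throughout $[s',s'+2H]$, and $|\beta_j|=O(\theta^j)\beta_0$. Newton's forward formula has remainder at most $\binom z{d+1}\max|\Delta^{d+1}\varphi_i|=O(\theta^{d+1})$, with the maximum taken over this interval. Hence

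$$\Big|\varphi_i(s_i)-\sum_{j=0}^d\beta_j\binom zj(2H)^{-j}\Big|\le\zeta.\tag{6}$$

A uniform witness satisfies (5) with probability exactly $\binom zj(2H)^{-j}$. Let $E_j$ be (5) if $\beta_j\ge0$, and its negation otherwise. The sum in (6) then equals

$$\beta^*+\sum_{j=1}^d|\beta_j|\Pr[E_j],\qquad\text{where }\ \beta^*=\beta_0-\sum_{j:\,\beta_j<0}|\beta_j|\ge0.$$

Give the first interval length $\lceil2^{\kappa'}(\beta^*+\zeta)\rceil$, and the $j$th middle interval length $\lceil2^{\kappa'}|\beta_j|\rceil$. These fit because $\beta_0=O(1/L)$. Property (A) follows from (6). Every normalized cut is $\varphi_i(s_i)\pm O(\theta+\zeta)$, which gives (B).

For fixed $x_{i-1},x_i$, the accepted witnesses form a disjoint union of $d+1$ sets. Each is the product of an interval of values of $Y$ with the solution set of a linear system. By Lemma 4 we can enumerate them so that the index of a witness is computable in constant time.

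By (A), we may replace $k_i$ by the accepted witness $y_i$ with index $k_i$. Write $Y_i$ for its first field. It remains to encode the *configuration*

$$(x_1,\dots,x_{B-1},y_1,\dots,y_B)$$

so that every field can be read in constant time. A configuration has $M=(B-1)\ell+B\kappa\le BW+L$ bits. By (A) and (4), the number of configurations passing all $B$ tests is at most

$$\sum_{x_1,\dots,x_{B-1}}2^{B\kappa}\Big(\prod_i\varphi_i(s_i)+O(B\zeta)\Big)\le2^{BW}\gamma^Bf_u(s)+O(B\zeta)2^M.\tag{7}$$

The last step uses that $f_u$ is the convolution of the $f_{u_i}$.

**Step 3: finding the verdicts from few bits.** Consider a machine that knows $X_0$ and $X_B$ and treats $i=1,\dots,B$ in turn. For $r=0,1,2,\dots$, it makes sure that it has read the leading $r$ bits of each of $X_{i-1}$, $X_i$ and $Y_i$, or the whole field if it is shorter. It moves on at the first $r=r_i$ for which these three prefixes determine the verdict. A deferring verdict, however, is allowed only once $r\ge h$. No bit is read twice.

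Fix all the $x_i$ and choose the witnesses uniformly and independently. The $r_i$ are then independent, and we claim that

$$\Pr[r_i>r]\le L^{O(1)}2^{-r}.$$

For $r<h$, consider all pairs $(x_{i-1},x_i)$ with the given $r$-bit prefixes. By (4) and (B), all their normalized cuts lie within $L^{O(1)}2^{-r}$ of $\varphi_i(s_i)$. So the prefixes force acceptance or rejection unless $Y_i/2^{\kappa'}$ lies in a fixed interval of length $L^{O(1)}2^{-r}$. For $r\ge h$ the cuts are known, and at most $d+1$ prefixes of $Y_i$ straddle a cut. This proves the claim.

Since $r_i\le\kappa'=O(L)$, we get $\mathbb E\,2^{r_i}\le L^{O(1)}$. Markov's inequality gives

$$\Pr\Big[\sum_ir_i>(c+5)L\Big]\le L^{O(B)}2^{-(c+5)L}\le\zeta.$$

Give the machine a budget of $\Lambda=3(c+5)L$ bits. If it needs more, it *times out*. If it finishes early, it reads further leading unread bits of $Y_1,Y_2,\dots$ until it has read exactly $\Lambda$ bits. The bits read, in order, form its *transcript*.

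Let $V$ be the set of configurations that time out or pass all tests. It contains the configuration we must encode. At most $\zeta2^M$ configurations time out, so (7) gives

$$|V|\le2^{BW}\big(\gamma^Bf_u(s)+2^{-(c+2)L}\big).$$

**Step 4: enumerating $V$.** Discard the transcripts that finish within budget and contain a rejection. The *type* of any other transcript is its system of deferred conditions, taken to be empty for a timeout. In this system $\xi_0,\xi_B,H$ are parameters. The other fields that occur are unknowns, renamed in order of occurrence.

A deferral consumes at least $h$ bits of its own $Y_i$. So a system has at most $\Lambda/h=O(1)$ conditions, and there are only $O(1)$ types.

The machine never reads a field $\xi_i$ or $U_j$. A member of $V$ is therefore described uniquely by a type $\tau$ and three independent choices:

1. a transcript of type $\tau$;
2. a solution of the system $\tau$;
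3. arbitrary values for the remaining $M_\tau=M-O(L)$ bits, listed field by field.

Enumerate $V$ by type, and within each type in mixed radix with item 3 least significant. Let $Z$ be the index of our configuration.

To decode, look up the number of transcripts of each type, which depends on $s$ only through $X_B$. Count the solutions of each system by Lemma 4. This gives the range of indices belonging to each type. All endpoints are multiples of $2^{M-O(L)}$. Arithmetic on the top $O(L)$ of the $M$ bits of $Z$ thus yields $\tau$, the indices of the transcript and the solution, and access to item 3. Lemma 4 recovers the solution.

To recover the transcript, observe that the machine has only $2^{O(h)}$ states. A state consists of:

* the loop counters, the verdicts so far, and the number of bits read from each field, for $2^{o(L)}$ possibilities;
* $X_B$ and the bits read from the current $X_{i-1}$ and $X_i$, for $O(2^{3h})$ possibilities;
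* the bits read from the current $Y_i$, for $O(2^h)$ possibilities given the rest.

The last count holds because a prefix of $Y_i$ longer than $h$ bits must, apart from its last bit, be a prefix of one of the $d+1$ cuts. Padding bits need not be remembered.

For each type, state and continuation of at most $h$ bits, tabulate the next state, the bits contributed to each field, and the number of completions of that type. Store the cumulative counts with Lemma 3(3). Then $\lceil\Lambda/h\rceil=O(1)$ searches recover the transcript from its lexicographic index, together with the prefix read from any desired field. The final state tells us, by a lookup, where the rest of that field lies in item 2 or item 3.

We can thus read $x_{i-1}$, $x_i$ and $y_i$ in constant time, and from them compute $T_i$ and $k_i$. ∎

## 4. Proof of Theorem 2

By symmetry assume $n\le N/2$. We may also assume $L^t\le L2^L$, since a larger $t$ does not improve the bound. Put $G=L^{t+1}$.

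If $n\le N/G$, store the keys and their dual sequence by Lemma 3(2). Otherwise $p=n/N$ exceeds $1/G$. If in addition $n\le2L^8$, then $N\le L^{O(t)}$ and Lemma 5 suffices.

In the remaining case, let $J$ be the largest integer with $n/B^J\ge2L^8$, and let $D=\min(J,\lceil\log_BG\rceil)$. Split the string evenly into $B^{J-D}$ *roots*. Split each root evenly into $B$ parts, recursively, to depth $D=O(t)$. There are at most $1+N/G$ roots. Every leaf length $u$ satisfies $L^8\le pu\le L^9$, so $u\le L^{O(t)}$. Every internal node meets the assumption $\sigma^2\ge L^8$ of Section 3.

Define

$$\bar f_u(s)=\max\big(f_u(s),2^{-cL}\big),\qquad\gamma_0=1+2^{-2L},\qquad\gamma_j=\gamma_0\gamma_{j-1}^B.$$

For $j\le D$ we have $\gamma_j\le\gamma_0^{2N}\le2$. A node of height $j$ and length $u$ will have a *record* of bits, an *own count* $s$, and an *own spill* $k$ satisfying

$$0\le k<2^W\gamma_j\bar f_u(s).\tag{8}$$

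### 4.1 Leaves

The own count $s$ of a leaf is its number of ones. Put

$$I(u,s)=s\log\frac1p+(u-s)\log\frac1{1-p}.$$

Then $\binom us=f_u(s)2^{I(u,s)}$ and $I(u,s)\ge pu\ge L^8$. We first encode the leaf as an integer

$$Z<(1+2^{-3L})\,\bar f_u(s)\,2^{I(u,s)}\tag{9}$$

that supports all queries in time $O(t)$, given $u$ and $s$.

Let $c_1$ be a large constant. If $s\le L^{c_1}$, use Lemma 5. Otherwise use the Elias–Fano representation, which takes $s\log(u/s)+O(s)$ bits and returns any key in constant time (see [GORR, §2]). Add the indexes of Lemma 3(1) for the keys and their dual sequence. Since $I(u,s)\ge s\log(u/L^9)$, the total length is at most

$$I(u,s)-s\log(s/L^9)+O(s\log L)\le I(u,s)-cL.$$

So (9) holds in both cases.

We concatenate these codes with negligible rounding loss by letting neighbours share a word, in the spirit of [DPT, Y2]. Number the leaves from 0. Round the two logarithms in $I$ up to multiples of $2^{-L}$, and let $\alpha_i$ be the sum of the rounded values of $I$ over the leaves before leaf $i$. Because $I$ is linear, $\alpha_i$ is computable from the starting position of leaf $i$ and the number of ones before it.

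From $\alpha_i$ compute integers

$$\lambda_i=2^{W+\alpha_i-\lfloor\alpha_i\rfloor}\pm O(1),\qquad\mu_i=\lfloor2^{2W}/\lambda_i\rfloor.$$

To compute $\lambda_i$ in constant time, cut the fractional part of $\alpha_i$ into $O(1)$ pieces of $h$ bits and multiply their exponentials, tabulated to $2W$ bits.

Put $M_i=\lfloor\alpha_{i+1}\rfloor-\lfloor\alpha_i\rfloor-3W$, which is at least $L^8-O(L)$. Write the code of leaf $i$ in mixed radix, most significant part first, as an element of

$$\mathbb N\times[\mu_i]\times[\lambda_{i+1}]\times[2^{M_i}].$$

The first part is the own spill and the last is the record. Since

$$\mu_i\lambda_{i+1}2^{M_i}=2^{\alpha_{i+1}-\alpha_i-W}\big(1\pm O(2^{-W})\big),$$

inequality (9) implies (8).

Before record $i$ we place a $2W$-bit *boundary word*. It holds the $[\lambda_i]$ part of leaf $i-1$ and the $[\mu_i]$ part of leaf $i$. One more boundary word follows the last record. Boundary word $i$ starts at address $\lfloor\alpha_i\rfloor-iW$. The own spill, the record and the two adjacent boundary words give access to the code of a leaf.

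### 4.2 Internal nodes

Every node *reports* a pair $(\hat s,\hat k)$ such that $\hat s$ is typical and $\hat k<2^W\gamma_jf_u(\hat s)$.

If its own count is typical, the node is *good* and reports $(s,k)$.

Otherwise the node is *bad*, and (8) gives $k<2^{W-cL+1}$. It takes $\hat s$ to be a mode of $f_u$, so $f_u(\hat s)\ge1/(u+1)\ge2^{-L}$. It forms $\hat k$ by appending the first $(c-2)L$ bits of its record to $k$. Then $\hat k<2^{W-L}$, so the report is valid. Those bits of the record need no longer be stored, and we call their place a *hole*.

The own count of an internal node is the sum of its children's reported counts. Encode the children's reports as an integer $Z$ by Lemma 6, with $\gamma=\gamma_{j-1}$. The record consists of the low $(B-1)W$ bits of $Z$, and the own spill is $\lfloor Z/2^{(B-1)W}\rfloor$. Inequality (8) holds because

$$\gamma_{j-1}^Bf_u(s)+2^{-(c+2)L}\le(\gamma_{j-1}^B+2^{-2L})\bar f_u(s)\le\gamma_j\bar f_u(s).$$

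The reports of the roots are stored explicitly, in $O((1+N/G)L)$ bits.

The *main string* consists of the internal records in level order, followed by the leaf area of Section 4.1. If there are $F$ leaves, the internal records take at most $FW$ bits. The leaf area takes $\lfloor\alpha_F\rfloor-FW+2W$ bits. Also $\alpha_F\le I(N,n)+1$, and $f_N(n)\ge2^{-L}$ because $n$ is a mode of $f_N$. Including its holes, the main string therefore has length at most

$$\log\binom Nn+O(L).\tag{10}$$

### 4.3 Corrections

Let $\nu$ be the number of bad nodes. Store their identities and own counts in a hash table.

By induction on height, the true number of ones under a node equals its reported count plus the sum of $s-\hat s$ over the bad nodes in its subtree. For a node $v$, let $\rho(v)$ be the sum of the reported counts of the left siblings of $v$ and of its ancestors, within its tree. The true number of ones before a leaf $v$ is then

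$$\rho(v)+(\text{number of ones before its tree})+\sum(s-\hat s),\tag{11}$$

where the sum is over the bad nodes of that tree lying entirely to the left of $v$.

Cut the sequence of leaves after the last leaf of every root and of every bad node. On each resulting *segment*, (11) equals $\rho(v)+\omega$ for a constant $\omega$, with $|\omega|\le N$. For each segment store $\omega$, its root and its endpoints. Use Lemma 3(2) on three sequences: the starting positions of the segments, the numbers of ones before them, and the numbers of zeros before them.

The hash table and the segment data take at most $c_2(\nu+1+N/G)L$ bits. They contain no spills, so $c_2$ is an absolute constant, independent of $c$ and $W$.

We recover this space from the holes. Pad the main string and divide it into pages of $(c/2-1)L$ bits. The holes are disjoint and each contains a whole page, so we can designate $\nu$ unused pages. Move every undesignated page among the last $\nu$ pages into a designated page that is not among the last $\nu$. There are equally many pages of these two kinds. Then delete the last $\nu$ pages.

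An array of $\nu$ pointers, each of at most $2L$ bits, records the moves and preserves constant-time access. Choose $c$ with $c/2-1\ge c_2+2$. The deleted pages then pay for every term proportional to $\nu$. By (10), the total space is

$$\log\binom Nn+O\big((1+N/G)L\big)=\log\binom Nn+O(N/L^t+L).$$

There are $O(L)$ combinations of height and length, so the tables total $2^{O(h)}$ bits.

### 4.4 Queries

Suppose we know a node's report. One hash lookup tells us whether the node is bad. In either case we obtain its own count, its own spill, and any bits missing from its record. At an internal node, Lemma 6 then gives any child's report and any prefix sum $T_i$ of reported counts in constant time.

**Rank.** Find the segment containing the query position, in time $O(t)$. Descend from its root to the correct leaf, accumulating $\rho$. The number of ones before the leaf is $\rho+\omega$. Together with the leaf's own count, this gives $\alpha_i$ and $\alpha_{i+1}$, and hence access to its code. Finish inside the leaf in time $O(t)$.

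**Select.** For $\mathrm{select}_1(y)$, the target is the last leaf with fewer than $y$ ones before it. It lies in the last segment with fewer than $y$ ones before it, which we find in time $O(t)$. Descend from that segment's root.

At a node $v$, number the children from 0. Let $i^*$ be the largest $i\in[B]$ with $\omega+\rho(v)+T_i<y$, or 0 if there is none. All reported counts are typical, so by (2) the $T_i$ increase and

$$|T_i-i\sigma^2|\le BL\sigma=o(\sigma^2).$$

Thus one division and $O(1)$ evaluations of $T_i$ find $i^*$.

Let $i_1,\dots,i_2$ be the children that meet the segment. For $i_1<i\le i_2$, the first leaf of child $i$ is in the segment, so $\omega+\rho(v)+T_i$ is the true number of ones before it. The target therefore lies in child $\min(i_2,\max(i_1,i^*))$. On reaching the leaf, access its code as for rank and finish there.

For $\mathrm{select}_0$, replace every count by the corresponding length minus that count. The prefix sums at a node become $i(u/B-\sigma^2)\pm o(\sigma^2)$. Since $u/B-\sigma^2\ge\sigma^2$, the same procedure applies. This proves Theorem 2. ∎

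## 5. The upper bound in Theorem 1

It suffices to achieve redundancy $O(R)$ for $R\ge w$, because rescaling $R$ by a constant changes the time bound by a constant factor. A predecessor structure on the distinct values of a nondecreasing sequence, together with a hash table of cumulative counts, supports search in that sequence.

If $R\ge nw$, store the keys explicitly. Apply [PT], with $O(R/w)$ words, to the keys and to their dual sequence. This proves case (a). The same structure handles bounded $n$.

Now let $w\le R<nw$, so that $a=\Theta(\log w)$. Put

$$Q=\lceil nw/R\rceil\in[2,n],\qquad T=P+\log_wQ.$$

Our goal is time $O(T)$. In the cell-probe model let $L=\lceil\log(m+1)\rceil$. In case (b) let $L=\lceil4\log n\rceil$. In both cases $L=O(w)$ and $w\le L^{O(1)}$.

**Indexes.** We use the following consequence of [PT]:

> Up to $k\le n$ keys from a universe of size at most $\min(m,kQm/n)$ can be searched in time $O(T)$ using $O(k)$ words.

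Indeed, in linear space $a=\Theta(\log w)$ whatever the number of keys. The first, third and fourth branches of $P$ do not increase when the number of keys decreases. The second branch is at most $\lg(\log(Qm/n)/a)$, which exceeds its value in $P$ by $O(1+\log_wQ)$.

It follows that a nondecreasing sequence of $k\le n$ integers below $m/n$, each available in constant time, has an $O(k\log w)$-bit index with search time $O(T)$. For $k\le w$, use Lemma 3(1). For larger $k$, apply [PT] to every $w$th element and Lemma 3(1) to each group of $w$ elements.

Choose a power of two $A=w^{O(1)}$ such that two such indexes fit in $(k-1)\log A$ bits whenever $k\ge2$.

**Parameters for Theorem 2.** We apply Theorem 2 only to strings of length at most $\min(m,2nAQ^2)<2^L$, with

$$t=\lceil\log_L(AQ^3)\rceil=O(1+\log_wQ).$$

Each application has redundancy $O(n/Q+L)=O(R)$. We store the number of ones of each string in one word, after which the tables are free in the cell-probe model. In case (b), we choose the table exponent so that they take $O(n^{\varepsilon/2})$ bits.

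If $m<2nAQ^2$, apply Theorem 2 directly to the input.

**Large universes.** Otherwise let $b=\lfloor\log(m/(nAQ))\rfloor$, so that $2^b\ge Q$. Divide the universe into $N=\lceil m/2^b\rceil\le2nAQ$ buckets of $2^b$ positions. Suppose $n-e$ of them are nonempty. Store:

1. the $N$-bit string marking the nonempty buckets, by Theorem 2;
2. the $n$-bit string marking the first key of each nonempty bucket, by Theorem 2;
3. the low $b$ bits of every key, in key order;
4. for each bucket with $k\ge2$ keys, indexes for its low parts and their dual sequence, padded to exactly $(k-1)\log A$ bits.

Item 4 needs no pointers. If $r$ keys and $j$ nonempty buckets precede a bucket, its indexes start at offset $(r-j)\log A$.

Up to $O(R)$ bits, the total space is the logarithm of

$$\binom N{n-e}\binom ne2^{bn}A^e\le\frac{2^{bn}}{n!}\binom neN^{n-e}(nA)^e\le\frac{\big(2^b(N+nA)\big)^n}{n!}\le\frac{m^n(1+2/Q)^n}{n!}.$$

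Since $\binom mn\ge(m-n)^n/n!$ and $n/m\le1/(2Q)$, this logarithm is at most $\log\binom mn+O(n/Q)$.

For $\mathrm{select}_1$, a rank in item 2 and a select in item 1 give the bucket, and item 3 gives the low bits. This takes time $O(t)$. For rank, items 1 and 2 give the range of keys in the query's bucket, and item 4 finishes the search in time $O(T)$. Buckets with at most one key need no index.

For $\mathrm{select}_0$, also store every $Q$th term of the global dual sequence in a linear-space predecessor structure. This takes $O((1+n/Q)w)=O(R)$ bits and has search time $O(T)$. By (1), one search confines the answer to $Q\le2^b$ consecutive positions, and hence to at most two buckets. A rank query at their common boundary identifies the bucket, and its dual index finishes the query. ∎

## 6. The lower bound in Theorem 1

An FID together with $n$ colour bits solves coloured predecessor search in $O(n+R/w)$ words. So its query time is $\Omega(P)$ by [PT].

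The other term is due to Pătraşcu and Viola [PV]. We include a short version of their cell-publishing argument, to make explicit that it is uniform in $n$ and $m$.

**Proposition 7.** If rank takes $t\ge1$ probes with redundancy $R\ge w$, then $n\le Rw^{O(t)}$.

*Proof.* We may assume $R\le n$ and $t\le w$. Choose the input uniformly, put $p=n/m$, and let $\eta$ now denote a small absolute constant.

Suppose that for each input at most $\pi$ cells have been designated as *published*. Initially $\pi=0$. Let $k=\lceil C'(R+\pi w)\rceil$ for a large constant $C'$, and suppose $k\le\eta n/2$. Put $g=\lfloor m/k\rfloor$ and $\sigma^2=pg\ge1/\eta$. For an integer $0\le\delta\le\eta g$, let $\mathcal Q_\delta$ consist of the queries $\mathrm{rank}_1(ig-\delta)$ for $1\le i\le k$.

Fix $\delta$. Let $J$ be the set of $i$ such that the $i$th query of $\mathcal Q_\delta$ probes no unpublished cell that is probed by $\mathcal Q_0$. We claim that

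$$\Pr\big[|J|\ge k/2\big]\le1/2.\tag{12}$$

Fix the addresses and contents $\Pi$ of the published cells, and fix a value of $J$ with $|J|\ge k/2$. Let $\mathbf a$ be the answers to $\mathcal Q_0$, and let $\mathbf b$ be the answers to the queries of $\mathcal Q_\delta$ indexed by $J$.

Run both families of queries on a memory that is uniformly random outside $\Pi$, stopping each query after $t$ probes. Let $\alpha$ and $\beta$ be the distributions of their outputs. Two fixed probe transcripts on disjoint unpublished cells are independent events. There are at most $2^{R+w}\binom mn$ memories, and different inputs have different memories. For the uniformly random input, therefore,

$$\Pr[\Pi,J,\mathbf a,\mathbf b]\le2^{R+w}\alpha(\mathbf a)\beta(\mathbf b).$$

Let $\Gamma(\mathbf a,\mathbf b)$ be the square root of the probability of these answers when the input bits are independent Bernoulli($p$) variables. Such an input has exactly $n$ ones with probability at least $1/(m+1)$. So the same probability is also at most $(m+1)\Gamma(\mathbf a,\mathbf b)^2$. Taking the geometric mean of the two bounds and summing gives

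$$\Pr[\Pi,J]\le2^{O(R)}\sum_{\mathbf a,\mathbf b}\sqrt{\alpha(\mathbf a)}\,\Gamma(\mathbf a,\mathbf b)\sqrt{\beta(\mathbf b)}\le2^{O(R)}\|\Gamma\|,$$

where $\|\Gamma\|$ is the operator norm.

Each entry of $\Gamma$ is a product of square roots of binomial probabilities, one for each increment between consecutive queries. Every block of $g$ positions contributes a *long* factor, for length $g$ or $g-\delta$. Every block in $J$ also contributes a *short* factor, for length $\delta$.

By Cauchy–Schwarz, a distribution $f$ on the integers with standard deviation $\varsigma$ satisfies $\sum\sqrt f=O(\sqrt{1+\varsigma})$. Thus a long factor has maximum $O(\sigma^{-1/2})$ and sum $O(\sigma^{1/2})$, while a short factor has sum $O(\eta^{1/4}\sigma^{1/2})$.

Given $\mathbf a$, the vector $\mathbf b$ is determined by the short increments. Every row sum is therefore at most

$$O(1)^k\,\eta^{|J|/4}\,\sigma^{-(k-|J|)/2}.$$

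Given $\mathbf b$, the vector $\mathbf a$ is determined by the short increments and the long increments outside $J$. Every column sum is therefore at most

$$O(1)^k\,\eta^{|J|/4}\,\sigma^{(k-|J|)/2}.$$

By Schur's test, $\|\Gamma\|^2$ is at most the product of these bounds, which is at most $16^{-k}$ for small $\eta$. There are $2^{O(\pi w)}2^k$ choices of $(\Pi,J)$, so a union bound proves (12) when $C'$ is large.

By (12), in expectation at least $k/4$ queries of each $\mathcal Q_\delta$ probe an unpublished cell that is also probed by $\mathcal Q_0$. There are at least $\eta g$ disjoint families $\mathcal Q_\delta$, and $gk\ge m/2$. Now publish all cells probed by $\mathcal Q_0$. This reduces the expected number of unpublished cells probed by a uniformly random query by at least $\eta/8$. It increases $\pi$ by at most $kt$, so it multiplies $k$ by $O(w^2)$.

This step can be performed at most $8t/\eta$ times. By then the assumption $k\le\eta n/2$ must have failed, which gives $n\le Rw^{O(t)}$. ∎

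The two lower bounds together match Section 5, and Theorem 1 follows.
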